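\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\operatorname{id}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cp}{\mathcal P}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumpt}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Free Completely Iterative Algebras]{Free Completely Iterative Algebras for Accessible Set Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every accessible set functor we prove that, on arbitrarily large sets of generators, the free completely iterative algebra is a cpo which is the conservative completion of the free algebra. Solutions of recursive equations are joins of transfinite chains of approximate solutions in the free algebra. No continuity of the functor is assumed.

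A restriction on the generators is unavoidable: for a certain $\aleph_2$-accessible functor and countably many generators, no partial orders give the two algebras the same completion. Together these results answer a question of Ad\'amek. We also prove, in the absence of measurable cardinals, that $\omega$-chains of approximate solutions suffice precisely for the precontinuous functors.
\end{abstract}

\maketitle

\section{Introduction}

An algebra for an endofunctor $F$ is completely iterative if each flat system of recursive equations has exactly one solution in it. Milius \cite{M} identified the free such algebra $\Psi X$ on a set $X$ with the terminal coalgebra for $F(-)+X$. It contains the free algebra $\Phi X$, and one would like to recover $\Psi X$ from $\Phi X$ by adding limits.

Ad\'amek \cite{A20} achieved this for finitary set functors and $X\neq\emptyset$. He ordered $\Psi X$ by cutting trees at finite heights, and proved that $\Phi X$ and $\Psi X$ have the same conservative completion. If $F$ is bicontinuous (it also preserves limits of $\omega^{\op}$-chains), then $\Psi X$ is itself that completion. Solutions of recursive equations are joins of $\omega$-chains of approximate solutions in $\Phi X$. He asked whether an analogous result holds for all accessible set functors.

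We answer this question. Let $F$ be $\lambda$-accessible, and let $X$ be an infinite set with $|FX|\le|X|$. We order $\Psi X$ by cutting at all ordinal heights below $\lambda$, and prove (Theorem~\ref{T:main}) that
\begin{enumerate}
\item[(a)] if $|X|^{<\lambda}=|X|$, then $\Phi X$ and $\Psi X$ have the same conservative completion, and
\item[(b)] if $|X|^{\lambda}=|X|$, the order can be chosen so that $\Psi X$ is a cpo, and then it \emph{is} the conservative completion of $\Phi X$.
\end{enumerate}
In both cases the algebra structure of $\Psi X$ is the unique continuous extension of that of $\Phi X$, and every solution is the join of a $\lambda$-chain of approximate solutions in $\Phi X$ (Theorem~\ref{T:appr}). The hypotheses hold whenever $|X|=2^\kappa$ with $\kappa$ large enough. Part (b) removes bicontinuity, so it is new even for finitary functors.

The idea is to use generators as limits. In \cite{A20} one generator is chosen to be the least element. We choose further generators to be the joins of chains which would otherwise have no join in the free algebra.

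We then determine how far this can be improved.
\begin{enumerate}
\item[(c)] The statement for \emph{all} nonempty $X$ is false, whatever orders are used. It fails for an $\aleph_2$-accessible functor and every countable $X\ne\emptyset$ (Theorem~\ref{T:no}).
\item[(d)] For orders by cutting, the length $\lambda$ is optimal. Under the generalized continuum hypothesis (GCH), so is the condition on $X$ in (a) (Theorem~\ref{T:sharp}).
\item[(e)] If the approximate solutions are allowed to lie in $\Psi X$, then neither accessibility nor a condition on $|X|$ is needed (Theorem~\ref{T:all}).
\end{enumerate}

\vskip 2mm
\textbf{Related Work.}
Barr \cite{B} described terminal coalgebras of bicontinuous set functors as Cauchy completions of initial algebras, and an order-theoretic version is in \cite{A02}. After \cite{A20}, Ad\'amek treated finitary functors on a class of locally finitely presentable categories by ultrametrics \cite{A20b}. The closest result to ours is in \cite{A21}, where the order and a completion theorem are extended to \emph{precontinuous} set functors, those preserving limits of $\omega^{\op}$-chains up to a monomorphism. All these papers use finite heights only. Theorem~\ref{T:pre} shows that, barring measurable cardinals, this method reaches no accessible functor beyond the precontinuous ones.

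Several ingredients are borrowed. That a small set is separated at a bounded stage of the terminal-coalgebra chain is the argument of Worrell \cite{W}. The limit step of Theorem~\ref{T:all} is a transfinite form of the construction of canonical models by splitting that chain, see \cite{W,KP}. The support arguments in Theorem~\ref{T:pre} follow Trnkov\'a \cite{T} and Koubek \cite{K}. Chains of length $\omega_1$ were used for countable nondeterminism by Apt and Plotkin \cite{AP}, and transfinite families of equivalences were used for corecursion by Di Gianantonio and Miculan \cite{DM}.

\section{Power-Set Functors}

After fixing notation, we explain the difficulty and the remedy on one family of functors. We work in ZFC. Throughout, $\lambda$ is an infinite regular cardinal, and limit ordinals are nonzero.

\begin{remark}\label{R:supp}
Set functors preserve injections with nonempty domain. For $\emptyset\ne B\subseteq A$ we therefore regard $FB$ as a subset of $FA$, and call $B$ a \emph{support} of the elements of $FB$. By \cite{T} (see also \cite[Corollary 2.8]{A21}) we have $F(B\cap C)=FB\cap FC$ whenever $B\cap C\neq\emptyset$. A functor is \emph{$\lambda$-accessible} if it preserves $\lambda$-filtered colimits. In that case every element of $FA$, $A\neq\emptyset$, has a support of cardinality less than $\lambda$.
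\end{remark}

\begin{remark}\label{R:cia}
(1) A \emph{recursive equation} in an algebra $a\colon FA\to A$ is a map $e\colon V\to FV+A$. A \emph{solution} is a map $e^\dagger\colon V\to A$ with
$$e^\dagger=[a\cdot Fe^\dagger,\id]\cdot e\,.$$
The algebra is \emph{completely iterative} if every $e$ has a unique solution.

(2) By \cite{M}, an algebra $\psi\colon F\Psi X\to\Psi X$ with a map $\eta\colon X\to\Psi X$ is a free completely iterative algebra on $X$ iff $[\psi,\eta]$ is invertible and its inverse $\tau$ is a terminal coalgebra for $F(-)+X$. For accessible $F$ this coalgebra exists \cite{B}. We treat $\eta$ as an inclusion and call the elements of $X$ \emph{variables}. Thus $\psi$ is injective, and its image is the complement of $X$.

(3) For $X\neq\emptyset$ the free algebra $\varphi\colon F\Phi X\to\Phi X$ is the subalgebra of $\Psi X$ generated by $X$. Indeed, by (2) the stages of generating that subalgebra form the free-algebra chain. For $\emptyset\neq Y\subseteq X$ the inclusion splits, so $\Psi Y$ is a subalgebra of $\Psi X$.
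\end{remark}

\begin{notation}\label{N:std}
For $f\colon\Psi X\to\Psi X$ define $f^+\colon\Psi X\to\Psi X$ by $f^+\cdot\psi=\psi\cdot Ff$ and $f^+(x)=x$ for $x\in X$. Then $(f\cdot g)^+=f^+\cdot g^+$. Given $p\in X$, the \emph{standard cuts} are the constant map $\partial_0$ with value $p$ and the maps $\partial_{n+1}=\partial_n^+$ $(n<\omega)$. These are the maps used in \cite{A20}.
\end{notation}

\begin{example}\label{E:pow}
Let $\lambda>\omega$, and let $\cp_\lambda$ be the functor of subsets of cardinality less than $\lambda$. We suppress $\psi$, so that an element of $\Psi X$ is a variable or a set of elements of $\Psi X$. No infinite sequence $w_0\ni w_1\ni\cdots$ starts in $\Phi X$, since the elements with this property form a subalgebra containing $X$.

The element $\Omega=\{\Omega\}$ has standard cuts $p,\{p\},\{\{p\}\},\dots$. The set $u$ of these cuts and the set $u\cup\{\Omega\}$ are distinct, yet they have the same standard cuts. So we need a cut at height $\omega$. However, no element of $\Phi X$ has the same standard cuts as $\Omega$.

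The remedy is to pick another variable $x$ and \emph{declare} its finite cuts to be those of $\Omega$. This gives a chain
$$p<\{p\}<\{\{p\}\}<\dots<x<\{x\}<\{\{x\}\}<\dots<\Omega\,.$$
At height $\omega+1$ the cut of $u\cup\{\Omega\}$ contains $x$, and that of $u$ does not. New chains have now appeared, and they need new variables. We shall see that the process closes off after $\lambda$ steps.
\end{example}

\section{The Order by Cutting}

In this section $F$ is a set functor, and $X$ is a nonempty set for which $\Psi X$ exists.

\begin{definition}\label{D:cut}
Let $\ell$ be a limit ordinal. A \emph{cutting} of $\Psi X$ of length $\ell$ is a family of maps $\partial_\alpha\colon\Psi X\to\Psi X$ $(\alpha\le\ell)$ with $\partial_\ell=\id$ such that
\begin{enumerate}
\item[(C1)] $\partial_0$ is constant, and $\partial_\alpha\cdot\partial_\beta=\partial_{\min(\alpha,\beta)}$;
\item[(C2)] $\partial_{\alpha+1}\cdot\psi=\psi\cdot F\partial_\alpha$ for $\alpha<\ell$;
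\item[(C3)] if $\gamma\le\ell$ is a limit ordinal and $\partial_\alpha s=\partial_\alpha t$ for all $\alpha<\gamma$, then $\partial_\gamma s=\partial_\gamma t$.
\end{enumerate}
The \emph{order by cutting} is given by
$$s\le t\quad\mbox{iff}\quad s=\partial_\alpha t\ \mbox{ for some }\alpha\le\ell\,.$$
The cutting is \emph{well-founded} if every $\partial_\alpha$ with $\alpha<\ell$ takes values in $\Phi X$. A \emph{$\gamma$-thread} is a sequence $(t_\alpha)_{\alpha<\gamma}$ with $\partial_\beta t_\alpha=t_\beta$ for $\beta\le\alpha$. The cutting is \emph{complete} if, for each limit ordinal $\gamma\le\ell$, all $\gamma$-threads have the form $(\partial_\alpha t)_{\alpha<\gamma}$.
\end{definition}

For finitary $F$ the standard cuts form a well-founded cutting of length $\omega$, and its order is that of \cite{A20}.

\begin{remark}
A \emph{cpo} is a poset with joins of (nonempty) directed sets. A monotone map is \emph{continuous} if it preserves the directed joins that exist. Call a subposet $P\subseteq Q$ \emph{dense} if the inclusion is continuous and every continuous map from $P$ to a cpo has a unique continuous extension to $Q$. A \emph{conservative completion} of $P$ is a cpo in which $P$ is dense; it always exists \cite{BN}. If $P$ is dense in $Q$, then the conservative completion of $Q$ is also that of $P$.
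\end{remark}

\begin{prop}\label{P:order}
The order given by a cutting is a partial order with the following properties.
\begin{enumerate}
\item[(a)] Bounded directed sets have joins. If the cutting is complete, then $\Psi X$ is a cpo.
\item[(b)] $\partial_\gamma t=\bigsqcup_{\alpha<\gamma}\partial_\alpha t$ for each limit ordinal $\gamma\le\ell$.
\item[(c)] If the cutting is well-founded, then $\Phi X$ is dense in $\Psi X$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The relation is reflexive, and it is transitive by (C1). If $s=\partial_\alpha t$ and $t=\partial_\beta s$ with, say, $\alpha\le\beta$, then $t=\partial_\beta\partial_\alpha t=s$. The elements below $t$ form the increasing chain $(\partial_\alpha t)_{\alpha\le\ell}$, so all directed sets are chains. Let $\hgt(s)$ be the least $\alpha$ with $\partial_\alpha s=s$. By (C1), $s\le t$ iff $s=\partial_{\hgt(s)}t$, and $s<t$ implies $\hgt(s)<\hgt(t)$.

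(2) Let $D$ be a directed set with no greatest element. Then $\gamma=\sup_{d\in D}\hgt(d)$ is a limit ordinal exceeding every $\hgt(d)$. For $\alpha<\gamma$ the element $t_\alpha=\partial_\alpha d$ is the same for all $d\in D$ with $\hgt(d)\ge\alpha$. This defines a $\gamma$-thread which is mutually cofinal with $D$. An element $t$ is an upper bound of $D$ iff $\partial_\alpha t=t_\alpha$ for all $\alpha<\gamma$. By (C3), $\partial_\gamma t$ is the same for all upper bounds $t$, and it is an upper bound itself. Hence
\begin{equation}\label{E:join}
\textstyle\bigsqcup D=\partial_\gamma t\quad\mbox{for every upper bound $t$ of $D$.}
\end{equation}
This proves (a).

(3) For (b) put $D=\{\partial_\alpha t;\ \alpha<\gamma\}$. If $D$ has a greatest element $w$, then $\partial_\alpha w=\partial_\alpha t$ for all $\alpha<\gamma$, so $\partial_\gamma t=\partial_\gamma w=w$. Otherwise \eqref{E:join} gives $\bigsqcup D=\partial_\delta t$ for some $\delta\le\gamma$. Since this join is not in $D$, we have $\delta=\gamma$.

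(4) Let the cutting be well-founded. Every non-maximal element lies in $\Phi X$. So $\Phi X$ is a down-set, and by (a) its inclusion is continuous. Given a continuous map $f$ from $\Phi X$ to a cpo, by (b) the only possible continuous extension is
$$\bar f(t)=\bigsqcup_{\alpha<\ell}f(\partial_\alpha t)\,.$$
This map extends $f$ because $f$ is continuous. It is monotone because $s<t$ implies $s=\partial_\alpha t$ with $\alpha<\ell$. Let $D$ be directed with join $t\notin D$; then $D\subseteq\Phi X$. If $t\in\Phi X$, this join is preserved because $f$ is continuous. Otherwise $\gamma=\ell$ in \eqref{E:join}. Then $D$ is mutually cofinal with $(\partial_\alpha t)_{\alpha<\ell}$, and again $\bar f(t)=\bigsqcup f[D]$.
\end{proof}

\begin{remark}\label{R:alg}
For a well-founded cutting, (b) and (C2) recover $\psi$ from $\varphi$:
$$\psi(u)=\bigsqcup_{\alpha<\ell}\varphi\big(F\partial_\alpha(u)\big)\qquad(u\in F\Psi X)\,.$$
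As in \cite{A20}, order $F\Psi X+X$ by transport along $[\psi,\eta]$. Then $[\psi,\eta]$ is the unique continuous extension of $[\varphi,\eta]$, since by (b) a continuous map on $\Psi X$ is determined by its restriction to $\Phi X$.
\end{remark}

\section{A Transfinite Limit as a cpo}\label{S:limit}

We now stratify a free algebra into levels, and prove that the limit of these levels is a free completely iterative algebra.

\begin{assumpt}\label{A:Y}
In this section $F$ is $\lambda$-accessible, and $Y$ is an infinite set with $|FY|\le|Y|=|Y|^{<\lambda}$. In particular $|Y|\ge\lambda$. We partition $Y$ into sets $Y_\gamma$ of cardinality $|Y|$, where $\gamma<\lambda$ is zero or a limit ordinal. We choose $p\in Y_0$ and put $Y_{\le\alpha}=\bigcup_{\gamma\le\alpha}Y_\gamma$.
\end{assumpt}

\begin{lemma}\label{L:levels}
The algebra $\Phi Y$ is the union of an increasing chain of subsets $L_\alpha$ $(\alpha<\lambda)$ of cardinality at most $|Y|$, with retractions $r_\alpha\colon\Phi Y\to L_\alpha$, such that
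\begin{enumerate}
\item[(i)] $L_0=\{p\}$ and $L_{\alpha+1}=\varphi[FL_\alpha]\cup Y_{\le\alpha}$;
\item[(ii)] $r_\beta\cdot r_\alpha=r_\beta$ for $\beta\le\alpha$;
\item[(iii)] $r_{\alpha+1}\cdot\varphi=\varphi\cdot Fr_\alpha$;
\item[(iv)] for limit ordinals $\gamma<\lambda$, the map $w\mapsto(r_\alpha w)_{\alpha<\gamma}$ is a bijection from $L_\gamma$ to $\lim_{\alpha<\gamma}L_\alpha$.
\end{enumerate}
The connecting maps in this limit are the restrictions of the $r_\beta$.
\end{lemma}

\begin{proof}
At stage $\alpha$ we define $L_\alpha$ and the values on $L_\alpha$ of all $r_\beta$, where $r_\beta$ is the identity on $L_\alpha$ for $\beta\ge\alpha$. We maintain the bound $|L_\alpha|\le|Y|$, conditions (i), (ii), (iv) as far as they are defined, and the following two statements:
\begin{gather}
L_\alpha\subseteq Y_{\le\alpha}\cup\textstyle\bigcup_{\delta<\alpha}\varphi[FL_\delta]\,,\label{E:h1}\\
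r_{\beta+1}\varphi(u)=\varphi(Fr_\beta(u))\quad\mbox{for all $\beta$, all $\delta<\alpha$ and $u\in FL_\delta$.}\label{E:h2}
\end{gather}
For $\beta\ge\delta$ both sides of \eqref{E:h2} are $\varphi(u)$. We start with $L_0=\{p\}$.

(1) \emph{Successor step.} Define $L_{\alpha+1}$ by (i). It contains $L_\alpha$ by \eqref{E:h1}, and it has at most $|FY|+|Y|=|Y|$ elements. We claim that for each $u\in FL_\alpha$ there is a unique $\rho(u)\in L_\alpha$ with
\begin{equation}\label{E:rho}
r_{\beta+1}\rho(u)=\varphi(Fr_\beta(u))\quad\mbox{for all }\beta<\alpha\,.
\end{equation}
The right-hand sides are compatible: for $\beta\le\delta<\alpha$, \eqref{E:h2} and (ii) give
$$r_{\beta+1}\varphi(Fr_\delta(u))=\varphi(Fr_\beta(u))\,.$$
Hence $\rho(u)=p$ if $\alpha=0$, and $\rho(u)=\varphi(Fr_\delta(u))$ if $\alpha=\delta+1$. If $\alpha$ is a limit ordinal, the claim follows from (iv), since successor ordinals are cofinal in $\alpha$.

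Suppose that $\varphi(u)$ already lies in $L_\alpha$. By \eqref{E:h1} and injectivity of $\varphi$ we have $u\in FL_\delta$ for some $\delta<\alpha$. Then \eqref{E:h2} and uniqueness give $\rho(u)=\varphi(u)$. We therefore obtain a retraction $r_\alpha\colon L_{\alpha+1}\to L_\alpha$ by putting
$$r_\alpha\varphi(u)=\rho(u)\,,\qquad
r_\alpha y=\begin{cases}y&\mbox{if }y\in Y_{\le\alpha}\cap L_\alpha\,,\\ p&\mbox{if }y\in Y_{\le\alpha}\setminus L_\alpha\,.\end{cases}$$
For $\beta<\alpha$ extend $r_\beta$ to $L_{\alpha+1}$ as $r_\beta\cdot r_\alpha$. Then (ii) and \eqref{E:h1} persist, and the new instances of \eqref{E:h2} are \eqref{E:rho}.

(2) \emph{Limit step.} The map $w\mapsto(r_\alpha w)_{\alpha<\gamma}$ embeds $\bigcup_{\alpha<\gamma}L_\alpha$ into $\lim_{\alpha<\gamma}L_\alpha$, because $r_\alpha w=w$ eventually. This limit has at most $|Y|^{|\gamma|}=|Y|$ elements. To each of its elements $(w_\alpha)$ outside the image assign a variable $y\in Y_\gamma$, injectively, and put $r_\alpha y=w_\alpha$ for $\alpha<\gamma$. By \eqref{E:h1}, these variables lie in no earlier level. Let $L_\gamma$ consist of them and of the earlier levels. Then (iv) holds, and all the other conditions persist.

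(3) The union $K$ of all levels contains $Y$. Since $F$ is $\lambda$-accessible and $\lambda$ is regular, $FK=\bigcup_{\alpha<\lambda}FL_\alpha$. Thus $K$ is a subalgebra, so $K=\Phi Y$, and \eqref{E:h2} yields (iii).
\end{proof}

\begin{notation}
Put $L=\lim_{\alpha<\lambda}L_\alpha$, with projections $\pi_\alpha$. We regard $\Phi Y$ as a subset of $L$ via $w\mapsto(r_\alpha w)_{\alpha<\lambda}$. Then $\pi_\alpha$ is an endomap of $L$ extending $r_\alpha$. By (ii) and (iii) the maps $\varphi\cdot F\pi_\alpha\colon FL\to L_{\alpha+1}$ are compatible. So there is a unique $a\colon FL\to L$ with
$$\pi_{\alpha+1}\cdot a=\varphi\cdot F\pi_\alpha\qquad(\alpha<\lambda)\,,$$
and by (iii) it extends $\varphi$. Put $Z=L\setminus a[FL]$.
\end{notation}

\begin{theorem}\label{T:limit}
The algebra $(L,a)$ is the free completely iterative algebra on $Z$. We have $Y\subseteq Z$ and $|Z|\le|Y|^\lambda$. The maps $\pi_\alpha$ form a complete, well-founded cutting of length $\lambda$.
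\end{theorem}

\begin{proof}
(1) The map $a$ is injective. Indeed, let $a(u)=a(u')$, and choose a common support $B\subseteq L$ of $u$ and $u'$ with $|B|<\lambda$. By regularity some $\pi_\alpha$ is injective on $B$, so $F\pi_\alpha$ is injective on $FB$. Now $\varphi(F\pi_\alpha(u))=\varphi(F\pi_\alpha(u'))$ gives $u=u'$.

(2) For $y\in Y$ and large $\alpha$ the element $\pi_{\alpha+1}y=y$ is not in the image of $\varphi$. Hence $y\in Z$. Also $|Z|\le|L|\le|Y|^\lambda$.

(3) By (1), the map $a$ and the inclusion of $Z$ form a bijection $FL+Z\to L$. We prove that its inverse is a terminal coalgebra for $F(-)+Z$. Let $c\colon V\to FV+Z$ be a coalgebra. A map $h\colon V\to L$ is a homomorphism iff its components $h_\alpha=\pi_\alpha\cdot h$ satisfy
\begin{equation}\label{E:hom}
h_{\alpha+1}=[\varphi\cdot Fh_\alpha,\ \pi_{\alpha+1}]\cdot c\qquad(\alpha<\lambda)\,.
\end{equation}
There is at most one such $h$: the map $h_0$ is constant, \eqref{E:hom} determines the successor components, and (iv) determines the limit components.

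For existence, define $h_\alpha\colon V\to L_\alpha$ by these three rules. We must verify $r_\beta\cdot h_\alpha=h_\beta$ for $\beta\le\alpha$, which is also what allows the use of (iv). At limit stages this holds by definition. At stage $\alpha+1$ we use induction on $\beta\le\alpha$. The case $\beta=0$ is trivial, and limit ordinals $\beta$ are handled by (iv). For $\beta=\delta+1$ we get from (iii)
$$r_{\delta+1}\cdot h_{\alpha+1}=[\varphi\cdot F(r_\delta\cdot h_\alpha),\ \pi_{\delta+1}]\cdot c=h_{\delta+1}\,.$$
Thus $L=\Psi Z$ by Remark~\ref{R:cia}.

(4) Condition (C1) holds by (i), (ii) and $L_\beta\subseteq L_\alpha$ for $\beta\le\alpha$. Condition (C2) is the definition of $a$. Condition (C3) and completeness hold by (iv) for $\gamma<\lambda$, and by the definition of $L$ for $\gamma=\lambda$. Finally, the values of $\pi_\alpha$ lie in $\Phi Y\subseteq\Phi Z$.
\end{proof}

\section{Free Iterative Algebras}

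\begin{theorem}\label{T:main}
Let $F$ be a $\lambda$-accessible set functor, and let $X$ be an infinite set with $|FX|\le|X|$.
\begin{enumerate}
\item[(a)] If $|X|^{<\lambda}=|X|$, then $\Psi X$ has a well-founded cutting of length $\lambda$ in which each variable is fixed by some $\partial_\alpha$, $\alpha<\lambda$. In its order, $\Phi X$ and $\Psi X$ have the same conservative completion.
\item[(b)] If $|X|^\lambda=|X|$, then $\Psi X$ has a complete, well-founded cutting of length $\lambda$. In its order, $\Psi X$ is a cpo and is the conservative completion of $\Phi X$.
\end{enumerate}
In both cases the algebra structure of $\Psi X$ is the unique continuous extension of that of $\Phi X$, in the sense of Remark~\ref{R:alg}.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T:limit} to $Y=X$. The subalgebra $\Psi X$ of $L=\Psi Z$ contains $\Phi X$, hence it contains all values of the maps $\pi_\alpha$. Their restrictions form the cutting required in (a). In case (b) we have $|Z|=|X|$. A bijection $Z\to X$ induces an isomorphism of algebras $\Psi Z\to\Psi X$ carrying $\Phi Z$ onto $\Phi X$, and we transport the cutting along it. The remaining claims follow from Proposition~\ref{P:order} and Remark~\ref{R:alg}.
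\end{proof}

\begin{corollary}
For every accessible set functor, every set is contained in a set $X$ such that $\Psi X$, ordered by cutting, is the conservative completion of $\Phi X$.
\end{corollary}

Indeed, let $|X|=2^\kappa$ with $\kappa\ge\lambda+|F\lambda|$. Then $|X|^\lambda=|X|$, and $|FX|\le|X|^{<\lambda}\cdot|F\lambda|\le|X|$.

\begin{example}
(1) For $\lambda=\omega$ the proof of Lemma~\ref{L:levels} has no limit step. The assumptions on $|Y|$ then serve only for the cardinality bounds. So (a) holds for all $X\neq\emptyset$ with the standard cuts, which is the theorem of \cite{A20}.

(2) For the finite power-set functor, $\Psi X$ is not a cpo in the standard order \cite{A20}. By (b), it is one in a different order by cutting whenever $X$ is infinite and $|X|^{\aleph_0}=|X|$.

(3) For the countable power-set functor, (a) applies to $|X|=2^{\aleph_0}$ and (b) applies to $|X|=2^{\aleph_1}$.
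\end{example}

If we do not insist on well-foundedness, a cutting always exists.

\begin{theorem}\label{T:all}
Let $F$ be any set functor, and let $X\neq\emptyset$ be a set for which $\Psi X$ exists. For every $p\in X$ the standard cuts extend to a cutting of $\Psi X$. If $F$ is $\lambda$-accessible, this cutting can be taken of length $\lambda$.
\end{theorem}

\begin{proof}
For every endomap $g$ of $\Psi X$ there is a unique endomap $h$ with $h=h^+\cdot g$, namely the homomorphism from the coalgebra $\tau\cdot g$ to $\tau$. We construct $\partial_\alpha$ for all ordinals, satisfying (C1), (C3) and
\begin{equation}\label{E:plus}
\partial_\alpha^+\cdot\partial_\alpha=\partial_\alpha\cdot\partial_\alpha^+=\partial_\alpha\,.
\end{equation}

(1) Let $\partial_0$ be constant with value $p$, and put $\partial_{\alpha+1}=\partial_\alpha^+$. Then (C2) holds. Condition (C1) at $\alpha+1$ follows from (C1) and \eqref{E:plus} at $\alpha$. Applying $(-)^+$ to \eqref{E:plus} gives \eqref{E:plus} at $\alpha+1$.

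(2) For a limit ordinal $\gamma$, write $s\approx t$ if $\partial_\alpha s=\partial_\alpha t$ for all $\alpha<\gamma$. Distinct elements of $\bigcup_{\alpha<\gamma}\partial_\alpha[\Psi X]$ are inequivalent. So there is a map $g$ choosing a representative of each class, with $g\cdot\partial_\alpha=\partial_\alpha=\partial_\alpha\cdot g$ for all $\alpha<\gamma$. Let $\partial_\gamma$ be the unique $h$ with $h=h^+\cdot g$. Since $h$ factorizes through $g$, (C3) holds at $\gamma$.

We have $\partial_\alpha\cdot h=\partial_\alpha$ by induction on $\alpha<\gamma$. The case $0$ is trivial, the limit case follows from (C3), and
$$\partial_{\alpha+1}\cdot h=(\partial_\alpha\cdot h)^+\cdot g=\partial_{\alpha+1}\cdot g=\partial_{\alpha+1}\,.$$
Thus $ht\approx t$, whence $h\cdot h=h$. Next, by \eqref{E:plus},
$$h\cdot\partial_\alpha=h^+\cdot\partial_\alpha=(h\cdot\partial_\alpha)^+\cdot\partial_\alpha\,.$$
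So $h\cdot\partial_\alpha$ and $\partial_\alpha$ both solve $k=k^+\cdot\partial_\alpha$, and they are equal. This proves (C1). For \eqref{E:plus}, we have $h^+\cdot h=(h\cdot h)^+\cdot g=h$. Moreover $\partial_{\alpha+1}\cdot h^+=\partial_{\alpha+1}$ for all $\alpha<\gamma$, so $h^+t\approx t$ and $h\cdot h^+=h$.

(3) The images of the maps $\partial_\alpha$ increase, so for some $\alpha$ the images of $\partial_\alpha$ and $\partial_{\alpha+1}$ coincide. Then $\partial_\alpha^+=\partial_\alpha\cdot\partial_{\alpha+1}=\partial_\alpha$, so $\partial_\alpha=\id$ by uniqueness. Any limit ordinal $\ell\ge\alpha$ can serve as the length.

(4) Let $F$ be $\lambda$-accessible. We show that $\partial_\lambda s=\partial_\lambda t$ implies $\partial_{\lambda+1}s=\partial_{\lambda+1}t$. Taking $s=\partial_\lambda t$ then gives $\partial_\lambda=\partial_\lambda^+$, hence $\partial_\lambda=\id$.

If $s$ or $t$ is a variable, then $\partial_1s=\partial_1t$ forces $s=t$. Otherwise $s=\psi(u)$ and $t=\psi(u')$, with $F\partial_\alpha(u)=F\partial_\alpha(u')$ for all $\alpha<\lambda$. Take a common support $B$ of $u$ and $u'$ with $|B|<\lambda$. By (C3) and regularity, some $\partial_\alpha$ with $\alpha<\lambda$ has the same kernel on $B$ as $\partial_\lambda$. So $\partial_\lambda$ factorizes through $\partial_\alpha$ on $B$, and $F\partial_\lambda(u)=F\partial_\lambda(u')$, as required.
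\end{proof}

\section{Approximate Solutions}

Given a cutting, every recursive equation can be solved by iterating from the least element and taking joins at limit stages. Maps into $\Psi X$ are ordered pointwise.

\begin{definition}\label{D:appr}
Fix a cutting of $\Psi X$ of length $\ell$. The \emph{approximate solutions} $e_\alpha\colon V\to\Psi X$ $(\alpha<\ell)$ of $e\colon V\to FV+\Psi X$ are defined as follows: $e_0$ is constant with the same value as $\partial_0$, and
$$e_{\alpha+1}=[\psi\cdot Fe_\alpha,\ \partial_{\alpha+1}]\cdot e\,,\qquad e_\gamma=\bigsqcup_{\alpha<\gamma}e_\alpha\quad\mbox{for limit ordinals }\gamma\,.$$
\end{definition}

For the standard cuts, the first two rules define the \emph{standard} approximate solutions $e_n$ $(n<\omega)$. These are the ones in \cite{A20}, up to a shift by one in the height at which parameters are cut.

\begin{theorem}\label{T:appr}
The approximate solutions are well defined and form an $\ell$-chain with join $e^\dagger$. For a well-founded cutting they take values in $\Phi X$. In particular, in both cases of Theorem~\ref{T:main} every solution is the join of a $\lambda$-chain of approximate solutions in the free algebra.
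\end{theorem}

\begin{proof}
By Proposition~\ref{P:order}(b) it suffices to prove $e_\alpha=\partial_\alpha\cdot e^\dagger$. This is clear for $\alpha=0$, and at limit ordinals it follows from the same proposition. For the successor step, (C2) gives
$$\partial_{\alpha+1}\cdot e^\dagger=\partial_{\alpha+1}\cdot[\psi\cdot Fe^\dagger,\id]\cdot e=[\psi\cdot F(\partial_\alpha\cdot e^\dagger),\ \partial_{\alpha+1}]\cdot e=e_{\alpha+1}\,.\qedhere$$
\end{proof}

We now determine when $\omega$-chains suffice. Following \cite{A21}, call $F$ \emph{precontinuous} if, for every limit cone $q_n\colon A\to A_n$ of an $\omega^{\op}$-chain with $A\neq\emptyset$, the maps $Fq_n$ are jointly injective. The implication from (a) to (b) below is essentially contained in \cite{A20,A21}; the point is the converse.

\begin{theorem}\label{T:pre}
Let $F$ be $\lambda$-accessible, and suppose that there is no measurable cardinal below $\lambda$. The following are equivalent:
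\begin{enumerate}
\item[(a)] $F$ is precontinuous.
\item[(b)] For every set $X$ and $p\in X$ there is a partial order on $\Psi X$ in which every solution is the join of its standard approximate solutions.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and take the maps $\partial_\alpha$ of Theorem~\ref{T:all}. By (C3), $\partial_\omega[\Psi X]$ embeds into $\lim_n\partial_n[\Psi X]$. So if $F\partial_n(u)=F\partial_n(u')$ for all $n$, then $F\partial_\omega(u)=F\partial_\omega(u')$. Step (4) of that proof now gives $\partial_\omega=\id$, and (b) follows from Theorem~\ref{T:appr}.

Conversely, let $q_n\colon A\to A_n$ be a nonempty limit cone, and let $b\neq b'$ in $FA$ be merged by all $Fq_n$. We may assume $A_0=1$.

(1) Some $q_n$ is injective on any given finite subset of $A$. Hence $b$ or $b'$ has no finite support. We thus have an infinite set $I$ with $|I|<\lambda$ and an element $u\in FI$ without finite support. Fix $i_0\in I$. The supports of $u$ containing $i_0$ form a filter of infinite sets, which extends to a nonprincipal ultrafilter. As no cardinal $\le|I|$ is measurable, this ultrafilter is not countably complete \cite[Chapter 10]{J}. Therefore $I$ is the union of sets $I_0\subseteq I_1\subseteq\cdots$, with $i_0\in I_0$, none of which is a support of $u$.

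(2) Let $f,g\colon I\to S$ be injective with $f(i_0)=g(i_0)$. If $Ff(u)=Fg(u)$, then this element lies in $F(f[I]\cap g[I])$, so $f^{-1}[g[I]]$ is a support of $u$. It follows that $|FS|\ge|S|$ whenever $|S|\ge|I|$: there are $|S|$ injections $I\to S$ whose images pairwise meet only in a common value at $i_0$.

(3) Choose $p\in X$, where $|X|$ is regular and larger than $|I|$, all $|A_n|$ and all $|F^n1|$. Let $\partial_n$ be the standard cuts. Put $M_0=X$ and $M_{n+1}=\psi[FM_n]$. By (2), $|M_n|\ge|X|$. By induction, $\partial_n$ maps $M_n$ into $N_n$, where $N_0=\{p\}$ and $N_{n+1}=\psi[FN_n]$. Since $|N_n|=|F^n1|<|X|$, the map $\partial_n$ is constant on some $C_n\subseteq M_n$ of cardinality $|X|$. Choose successively injections $c_n\colon I\times A_n\to C_n$ with pairwise disjoint images.

(4) For $s\in A$ define an injection $f_s\colon I\to\Psi X$ by
$$f_s(i)=c_m\big(i,q_m(s)\big)\,,\quad\mbox{where $m$ is least with $i\in I_m$.}$$
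The value $f_s(i_0)$ does not depend on $s$. Put $j(s)=\psi(Ff_s(u))$. If $s\neq s'$, then $q_n(s)\ne q_n(s')$ for some $n$, and $f_s^{-1}[f_{s'}[I]]\subseteq I_n$. By (1) and (2), $j(s)\neq j(s')$. So $j$ is injective.

Moreover, $\partial_n\cdot f_s$ depends only on $q_n(s)$. On $I_n$ this is true of $f_s$ itself, and for $m>n$ the map $\partial_n=\partial_n\cdot\partial_m$ is constant on $C_m$. Hence $\partial_{n+1}\cdot j$ factorizes through $q_n$.

(5) The elements $t=\psi(Fj(b))$ and $t'=\psi(Fj(b'))$ are distinct. By (4) we have $\partial_{n+2}t=\partial_{n+2}t'$ for all $n$, so all their standard cuts agree. View $\tau$ as a recursive equation with $V=\Psi X$. Its solution is $\id$, and its standard approximate solutions are the $\partial_n$. In any order, a join of these maps merges $t$ and $t'$. Thus (b) fails.
\end{proof}

\section{The Size of the Set of Generators}

We first show that some lower bound on $|X|$, depending on $F$, is needed for any result of this kind. The case $\kappa=\aleph_0$ below gives an $\aleph_2$-accessible functor.

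\begin{theorem}\label{T:no}
For every infinite cardinal $\kappa$ of countable cofinality there is a $\kappa^{++}$-accessible set functor with the following properties whenever $1\le|X|\le\kappa$.
\begin{enumerate}
\item[(a)] No partial orders on $\Phi X$ and $\Psi X$ have isomorphic conservative completions.
\item[(b)] In no partial order on $\Psi X$ is every element a join of elements of $\Phi X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take a set $A$ with $|A|>2^\kappa$, and put
$$GS=\{*\}+A\times\{j\colon\kappa^+\to S;\ j\mbox{ injective}\}\,.$$
The map $Gf$ fixes $*$. It sends $(a,j)$ to $(a,f\cdot j)$ if $f\cdot j$ is injective, and to $*$ otherwise. This defines a $\kappa^{++}$-accessible functor. Let $FS=\kappa\times S+GS$.

(2) The closure of $X\cup\{\psi(*)\}$ under the $\kappa$ unary operations has at most $\kappa$ elements. It is a subalgebra, because $GS=\{*\}$ for $|S|\le\kappa$. Hence $|\Phi X|\le\kappa$.

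On the other hand, the coalgebra $\kappa^\omega\to\kappa\times\kappa^\omega$ of streams maps injectively into $\Psi X$. By K\"onig's theorem, $|\Psi X|\ge\kappa^{\aleph_0}\ge\kappa^+$. Consequently
$$|\Psi X|\ge|G\Psi X|\ge|A|>2^{|\Phi X|}\,,$$
which proves (b).

(3) For (a) it suffices to show that the conservative completion $\bar P$ of a poset $P$ has at most $2^{|P|}$ elements. For $b\in\bar P$, consider the map from $\bar P$ to the chain $0<1$ which takes the value $0$ precisely on the elements $\le b$. It is continuous, so it is determined by its restriction to $P$. And it determines $b$.
\end{proof}

Applied to $F(-)+X$, the theorem also shows that the result of \cite{A20} on initial algebras and terminal coalgebras does not extend to all accessible functors with $F\emptyset\ne\emptyset$.

We now return to $\cp_\lambda$. For this functor the hypothesis of Theorem~\ref{T:main}(a) says just that $X$ is infinite and $|X|^{<\lambda}=|X|$.

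\begin{theorem}\label{T:sharp}
Let $F=\cp_\lambda$ with $\lambda>\omega$, and let $\Psi X$ have a well-founded cutting of length $\ell$. Then
\begin{enumerate}
\item[(a)] $\cf\ell\ge\lambda$ and $|X|\ge2^{<\lambda}$;
\item[(b)] $|X|$ is not a strong limit cardinal of cofinality less than $\lambda$;
\item[(c)] $|X|^{<\lambda}=|X|$, provided that GCH holds or that each variable is fixed by some $\partial_\alpha$ with $\alpha<\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the conventions of Example~\ref{E:pow}. By (C2), $\partial_{\alpha+1}u=\partial_\alpha[u]$ for every set $u\in\Psi X$. Let $L_\alpha$ be the image of $\partial_\alpha$, for $\alpha<\ell$.

(1) Suppose $C\subseteq\ell$ is cofinal and $|C|<\lambda$. Put $u=\{\partial_\alpha\Omega;\ \alpha\in C\}$. Since $\Omega\notin\Phi X$, we have $u\neq u\cup\{\Omega\}$. But every $\partial_{\beta+1}$ merges these two sets, because $\partial_\beta\Omega=\partial_\beta\partial_\alpha\Omega$ for $\alpha\ge\beta$. This contradicts (C3). So $\cf\ell\ge\lambda$.

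(2) We prove $|L_\alpha|\le|X|$. By (1), $\gamma=\alpha+\omega$ is less than $\ell$. Write $s\approx t$ if $\partial_\beta s=\partial_\beta t$ for all $\beta<\gamma$. For $t\in L_\alpha$ let $s=s_t$ be the solution of $s=\{s,t\}$.

Every set $w\approx s$ has a member $w'\approx s$. Indeed, $\partial_\beta[w]=\{\partial_\beta s,\partial_\beta t\}$ for all $\beta<\gamma$. If $s\approx t$, any member will do. Otherwise choose $\delta<\gamma$ with $\partial_\delta s\neq\partial_\delta t$, and choose $w'\in w$ with $\partial_\delta w'=\partial_\delta s$. For $\delta\le\beta<\gamma$ we then have $\partial_\beta w'\neq\partial_\beta t$, so $\partial_\beta w'=\partial_\beta s$.

Start from $\partial_\gamma s\in\Phi X$ and pass repeatedly to such members. After finitely many steps we reach a variable $x_t\approx s_t$. If $x_t=x_{t'}$, then $\partial_\alpha s_t=\partial_\alpha s_{t'}$ and $\{\partial_\alpha s_t,t\}=\{\partial_\alpha s_{t'},t'\}$, so $t=t'$. Thus $t\mapsto x_t$ is injective.

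(3) Since $\cp_\lambda L_\alpha\subseteq L_{\alpha+1}$, we get
\begin{equation}\label{E:size}
|\cp_\lambda L_\alpha|\le|X|\qquad(\alpha<\ell)\,.
\end{equation}
The sets $L_\alpha$ increase strictly. Indeed, $L_\alpha=L_{\alpha+1}$ would give $\partial_\alpha=\partial_{\alpha+1}$, hence $\partial_\alpha\Omega=\{\partial_\alpha\Omega\}$, which is impossible in $\Phi X$. So $|L_\alpha|\ge|\alpha|$. Now \eqref{E:size} gives $2^\mu\le|X|$ for all cardinals $\mu<\lambda$. This proves (a), and in particular $|X|\ge\lambda$.

(4) Suppose that $|X|$ is a strong limit cardinal with $\cf|X|<\lambda$. Then $|X|^{<\lambda}>|X|$, so \eqref{E:size} implies $|L_\alpha|<|X|$ for all $\alpha$. Since $\cf\ell>\cf|X|$, some infinite $\mu<|X|$ bounds all $|L_\alpha|$. By (3), $\ell\le\mu^+$. Then (C3) gives $|X|\le|\Psi X|\le\mu^{\mu^+}<|X|$, a contradiction. This proves (b).

(5) Under GCH, $|X|^{<\lambda}>|X|\ge\lambda$ implies that $\cf|X|<\lambda$. Then $|X|$ is singular, hence a strong limit, contrary to (b).

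Finally, suppose that each $x\in X$ lies in some $L_{\alpha(x)}$. If the ordinals $\alpha(x)$ are bounded below $\ell$, then $|X|^{<\lambda}=|\cp_\lambda X|\le|X|$ by \eqref{E:size}. Otherwise, by (1), every member of $\cp_\lambda X$ is contained in some $L_{\alpha(x)}$. Then \eqref{E:size} gives $|\cp_\lambda X|\le|X|\cdot|X|=|X|$.
\end{proof}

Thus, for $\cp_\lambda$, a cutting as in Theorem~\ref{T:main}(a) exists precisely when the hypothesis of that theorem holds. And by (b), even ``all sufficiently large $X$'' is impossible for well-founded cuttings, already for the countable power-set functor.

\section{Conclusions and Open Problems}

The completion theorem of \cite{A20} does not hold for all accessible set functors and all nonempty sets of generators. It does hold for every accessible set functor on arbitrarily large sets of generators, and there it takes the strong form previously known for bicontinuous functors: the free completely iterative algebra is the conservative completion of the free algebra. The price is that chains become transfinite, and that the order depends on a choice of many variables instead of one.

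We have not determined whether the condition $|X|^\lambda=|X|$ in Theorem~\ref{T:main}(b) is optimal, nor whether the assumption on measurable cardinals in Theorem~\ref{T:pre} can be dropped. For the countable power-set functor on a countable set we have excluded well-founded cuttings, but not every order in which a transfinite iteration inside $\Phi X$ converges to the solution. The second question of \cite{A20}, about base categories other than sets, is not treated here.

\begin{thebibliography}{99}

\bibitem{A02} J. Ad\'amek, Final coalgebras are ideal completions of initial algebras, \emph{J. Logic Comput.} 12 (2002), 217--242.

\bibitem{A20} J. Ad\'amek, On free completely iterative algebras, \emph{Proc. CSL 2020}, LIPIcs 152, 7:1--7:21; arXiv:1906.11166.

\bibitem{A20b} J. Ad\'amek, Approximate coalgebra homomorphisms and approximate solutions, \emph{Proc. CMCS 2020}, Lecture Notes in Comput. Sci. 12094, Springer, 2020.

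\bibitem{A21} J. Ad\'amek, Algebraic cocompleteness and finitary functors, \emph{Log. Methods Comput. Sci.} 17(2) (2021), 23:1--23:30.

\bibitem{AP} K. R. Apt and G. D. Plotkin, Countable nondeterminism and random assignment, \emph{J. ACM} 33 (1986), 724--767.

\bibitem{BN} B. Banaschewski and E. Nelson, Completions of partially ordered sets, \emph{SIAM J. Comput.} 11 (1982), 521--528.

\bibitem{B} M. Barr, Terminal coalgebras in well-founded set theory, \emph{Theoret. Comput. Sci.} 114 (1993), 299--315.

\bibitem{DM} P. Di Gianantonio and M. Miculan, A unifying approach to recursive and co-recursive definitions, \emph{Proc. TYPES 2002}, Lecture Notes in Comput. Sci. 2646, Springer, 2003, 148--161.

\bibitem{J} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{K} V. Koubek, Set functors, \emph{Comment. Math. Univ. Carolinae} 12 (1971), 175--195.

\bibitem{KP} A. Kurz and D. Pattinson, Coalgebraic modal logic of finite rank, \emph{Math. Structures Comput. Sci.} 15 (2005), 453--473.

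\bibitem{M} S. Milius, Completely iterative algebras and completely iterative monads, \emph{Inform. and Comput.} 196 (2005), 1--41.

\bibitem{T} V. Trnkov\'a, Some properties of set functors, \emph{Comment. Math. Univ. Carolinae} 10 (1969), 323--352.

\bibitem{W} J. Worrell, On the final sequence of a finitary set functor, \emph{Theoret. Comput. Sci.} 338 (2005), 184--199.

\end{thebibliography}

\end{document}
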